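\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\BB}{Bar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\title[The homology of matrix monoids]{The optimal stable range for the homology of matrix monoids}
\author{Claude}
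\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the stable range for the homology of the multiplicative monoids $M_n(R)$ with polynomial coefficients. For any ring $R$ and any bifunctor of total degree at most $d$, the $i$th homology group is stable when $i\leq 2n-d$ and maps onto the stable group when $i=2n-d+1$. Over the integers this is best possible for every $n\geq 1$ and every $2\leq d\leq 2n+2$. In particular, $M_n(R)$ computes the topological Hochschild homology of $R$ through degree $2n-2$, and we show that the first relative group lies in degree exactly $2n$ for every non-zero commutative ring. The same stable range is obtained for the endomorphism monoids of free groups.
\end{abstract}
\maketitle

\section{Introduction}
The multiplicative monoids $M_n(R)$ of square matrices over a ring $R$ link the homology of monoids with that of functor categories. As $n$ grows, their Hochschild homology with coefficients in the bimodule of matrices converges to the Mac Lane homology of $R$, which is its topological Hochschild homology~\cite{JP,PW}. More generally, a bifunctor $D$ on free $R$-modules provides a bimodule $D(R^n,R^n)$ for each $n$, and the limit is the functor homology of $D$. Over a finite field, the passage to the limit is the passage from the representations of the finite regular monoids $M_n(\FF_q)$ to generic representation theory~\cite{Kuhn}. The limiting groups can often be calculated~\cite{FLS,FP}, and so one would like to know how soon the limit is reached.

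Betley and Pirashvili~\cite{BP} proved in 1993 that the homology does stabilize when the coefficients are polynomial. Djament and Touz\'e~\cite{DT} generalized their work, along with a related finiteness theorem of Schwartz~\cite[Section~10]{FLS}, by controlling the ranks in which the terms of a projective resolution are generated. The sufficient conditions known to us require $n$ to be of the order of the product $di$, where $d$ is the polynomial degree and $i$ is the homological degree. To our knowledge, the true stable range has not been determined, even for the bimodule of matrices.

In this paper we determine it. If $D$ has total degree at most $d$, then $H_i(M_n(R);D(R^n,R^n))$ is stable for $i\leq 2n-d$, and it maps onto the stable group in the next degree (Theorem~\ref{stability}). Thus $n\geq (i+d)/2$ suffices, and no hypothesis on $R$ is needed. Equivalently, the relative homology vanishes below degree $2n+2-d$. We prove that over $\ZZ$ it is non-zero in that degree, for explicit tensor coefficients, whenever $n\geq 1$ and $2\leq d\leq 2n+2$ (Theorem~\ref{sharpall}). For the bimodule of matrices, where $d=2$, it is non-zero in degree $2n$ for \emph{every} non-zero commutative ring and every $n\geq 1$ (Theorem~\ref{sharpthh}). For instance, the first non-zero group of positive degree in $H_*(M_n(\QQ);M_n(\QQ))$ occurs in degree exactly $2n-1$. We also find the optimal range when $D$ is polynomial in only one variable. That range has slope one, so the slope two requires the use of both variables.

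The proof of stability is short. The failure of $M_n(R)$ to compute functor homology is measured by bifunctors that vanish unless both arguments have rank greater than $n$. An Eckmann--Shapiro argument shows that such bifunctors have no low-dimensional $\Tor$ against polynomial ones. The tools used here, the difference functor and its adjoint, are familiar from the theorem of Schwartz and from the vanishing lemmas of Pirashvili~\cite{Pira} and Scorichenko (see~\cite{Djament}). The principle that estimates from the two sides of an idempotent add up appears in the work of Auslander, Platzeck and Todorov on idempotent ideals~\cite{APT}.

Most of our effort goes into optimality. Here we reduce to general linear groups, much as homological questions about a finite regular monoid are reduced to its maximal subgroups in~\cite{MS}. In positive characteristic we then use Koszul complexes, in the manner of~\cite{FLS,FS}, to find a suitable simple module for the group of units. In characteristic zero we show instead that a certain Eisenbud operator~\cite{Eisenbud} is non-nilpotent in the limit, although its $n$th power vanishes over $M_n(R)$. The last section contains examples and the extension to free groups.

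\section{Preliminaries}
Background on modules over categories can be found in~\cite{Mitchell}, and on polynomial functors in~\cite{EML,HPV}. Fix a commutative ground ring $k$. A \emph{left} (\emph{right}) \emph{module} over a small category $\A$ is a covariant (contravariant) functor from $\A$ to $k$-modules. The left modules $P_X=k\A(X,-)$ are projective generators, with $\Hom(P_X,F)=F(X)$ and $G\otimes_{\A}P_X=G(X)$. We write $\otimes$ for the pointwise tensor product over $k$ and $\boxtimes$ for the external one.

A \emph{bifunctor} on $\C$ is a left module over $\C^e=\C^{op}\times\C$. Exchanging the variables lets us view it also as a right module. For a right $\C$-module $G$ and a bifunctor $N$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
(G\boxtimes P_Z)\otimes_{\C^e}N\cong G\otimes_{\C}N(Z,-).
\end{equation}

Let $\B$ be a full subcategory of $\C$. The bar complex $\BB(\B)$ is the complex of projective bifunctors whose term of degree $i$, evaluated at $(X,Y)$, is free on the diagrams
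\[X\to X_0\to\cdots\to X_i\to Y,\qquad X_0,\ldots,X_i\in\B.\]
It is augmented over $k\C(X,Y)$ by composition. Inserting an identity arrow contracts the augmented complex at $(X,Y)$ if $X$ or $Y$ lies in $\B$. The augmented complex is therefore exact at $(X,Y)$ whenever $X$ or $Y$ is a retract of an object of $\B$. The groups $H_*(\B;D)$ and $H^*(\B;D)$ are the homology of $D\otimes_{\C^e}\BB(\B)$ and the cohomology of $\Hom(\BB(\B),D)$. They depend only on the restriction of $D$ to $\B$, and not on the ground ring. If $\B$ has a single object $Z$, they are the Hochschild groups of the monoid $\End(Z)$ with coefficients in the bimodule $D(Z,Z)$. When $k$ is a field, one has
\begin{equation}\label{torext}
\begin{split}
H_*(\B;G\boxtimes F)&=\Tor^{\B}_*(G,F),\\
H^*(\B;\Hom_k(F,F'))&=\Ext_{\B}^*(F,F').
\end{split}
\end{equation}

A \emph{pointed theory} is a category $\C$ whose objects are the coproducts $x^{\vee n}$, $n\geq 0$, of one object $x$, and in which $x^{\vee 0}$ is a zero object. Our main example is the category $\PP(R)$ whose objects are the right $R$-modules $R^n$ and whose arrows are matrices. Let $\C_n$ be the full subcategory on the objects $x^{\vee j}$ with $j\leq n$, and put $Q_n=\BB(\C)/\BB(\C_n)$. Using $Q_n$ in place of the bar complex defines relative groups $H_*(\C,\C_n;D)$ and $H^*(\C,\C_n;D)$. These have the usual long exact sequences for pairs, for triples and for short exact sequences of coefficients.

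\begin{Prop}\label{bar}
Let $\C$ be a pointed theory.
\begin{enumerate}
\item The inclusion of $\End(x^{\vee n})$ in $\C_n$ induces isomorphisms in homology and cohomology.
\item $Q_n$ is a non-negative complex of projectives, and its homology vanishes at $(X,Y)$ if $X$ or $Y$ lies in $\C_n$.
\item If $Z\in\C_n$, then $H_*(\C,\C_n;D)=0$ for any $D$ of the form $G\boxtimes P_Z$ or $k\C(-,Z)\boxtimes F$.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} remain true with $\C_m$, $m\geq n$, in place of $\C$.
\end{Prop}
\begin{proof}
Each object of $\C_n$ is a retract of $x^{\vee n}$, so over $\C_n$ the two bar complexes in (1) are projective resolutions of the same bifunctor. For (2), the inclusion $\BB(\C_n)\to\BB(\C)$ splits in each degree, and both complexes resolve $k\C(X,Y)$ at the indicated pairs. For (3), observe that $Q_n(Z,-)$ is an exact non-negative complex of projectives, hence contractible, and apply \eqref{yoneda}. The other case is symmetric. The same arguments apply to $\C_m$.
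\end{proof}

We identify $H_*(M_n(R);D(R^n,R^n))$ with $H_*(\PP(R)_n;D)$ by means of (1). By the comparison theorem for resolutions, the map induced by the inclusion $\PP(R)_n\subseteq\PP(R)_{n+1}$ is the usual stabilization map coming from $g\mapsto g\oplus 1$.

Suppose that $\A$ has a zero object and finite coproducts. If $F$ is a module of either variance and $s$ is an object, then $F(X)$ is naturally a direct summand of $F(X\vee s)$. The complement is denoted $\Delta_sF(X)$. The functors $\Delta_s$ are exact and commute with one another. One says that $F$ has \emph{degree at most $d$} if it is killed by every composite of $d+1$ of them; degree at most $-1$ means $F=0$. A bifunctor has difference functors in each of its variables. It has \emph{total degree at most $d$} if it is killed by any $d+1$ of these, taken in either variable. For $\C=\PP(R)$, this is its degree as a module over the additive category $\C^e$.

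If $B$ is an $R$-bimodule, then $D_B(X,Y)=\Hom_R(X,Y\otimes_RB)$ has total degree at most $2$ and $D_B(R^n,R^n)=M_n(B)$. We shall use the theorem of Pirashvili and Waldhausen~\cite{PW} that
\begin{equation}\label{pw}
H_*(\PP(R);D_B)\cong\THH_*(R,B).
\end{equation}
The groups $H^*(\PP(R);D_B)$ are the Mac Lane cohomology groups of $R$ with coefficients in $B$~\cite{JP}.

\section{The homological theory of matrix monoids}
We begin with a vanishing result. Let $\A$ be a small category with a zero object and finite coproducts. Let $\mathscr S$ be a set of objects such that every object is a finite coproduct of members of $\mathscr S$. Say that a module has \emph{order at least $r$} if it vanishes on every coproduct of fewer than $r$ members of $\mathscr S$, counted with repetition. It will be useful to allow a small category $\E$ of parameters. So in the next three statements, modules, $\Tor$ and $\Ext$ are taken over $\A\times\E$, while $P_s$, $\Delta_s$, degree and order refer to the variable in $\A$. We suppress the other variable. Let $\ov P_s$ be the quotient of $P_s$ by the constant direct summand spanned by the zero arrows.

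The first two lemmas are standard in the additive case. We include the proofs.

\begin{Lemma}\label{shapiro}
For left modules $N,F$ and a right module $G$, there are isomorphisms
\begin{align*}
\Tor_*(G,\ov P_s\otimes N)&\cong\Tor_*(\Delta_sG,N),\\
\Ext^*(\ov P_s\otimes N,F)&\cong\Ext^*(N,\Delta_sF).
\end{align*}
\end{Lemma}
\begin{proof}
There is a natural isomorphism $P_s\otimes P_X\cong P_{X\vee s}$, under which $\ov P_s\otimes P_X$ is the complement of the summand $P_X$. Hence $\ov P_s\otimes-$ preserves projectives, and the formulas hold naturally in degree zero when $N$ is a direct sum of representable modules. The values of $\ov P_s$ are free over $k$, so $\ov P_s\otimes-$ is also exact. Now apply it to a resolution of $N$ by direct sums of representables.
\end{proof}

For a left module $N$, we identify $\Delta_sN(X)$ with the kernel of the map $N(1,0)\colon N(X\vee s)\to N(X)$.

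\begin{Lemma}\label{onto}
Let $N$ be a left module with $N(0)=0$. Then the formula $\theta(f\otimes y)=N(1,f)y$, for $f\colon s\to X$ and $y\in\Delta_sN(X)$, defines an epimorphism
\[\theta\colon\bigoplus_{s\in\mathscr S}\ov P_s\otimes\Delta_sN\longrightarrow N.\]
\end{Lemma}
\begin{proof}
The map is well defined since $N(1,0)y=0$, and it is natural since $g(1,f)=(1,gf)(g\vee 1)$. Write $X=s_1\vee\cdots\vee s_l$ with $s_j\in\mathscr S$ and with inclusions $\iota_j$. Let $e_j$ be the endomorphism of $X$ that is the identity on the first $j$ summands and zero on the rest. Let $g_j\colon X\to X\vee s_j$ send the first $j-1$ summands to their places in $X$, the $j$th to the new summand and the others to zero. Then $(1,\iota_j)g_j=e_j$ and $(1,0)g_j=e_{j-1}$. Given $u\in N(X)$, let $y_j$ be the component of $N(g_j)u$ in $\Delta_{s_j}N(X)$. We obtain $\theta(\iota_j\otimes y_j)=N(e_j)u-N(e_{j-1})u$. The sum over $j$ is $u-N(e_0)u$, which is $u$ because $e_0$ factors through $0$.
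\end{proof}

\begin{Prop}\label{vanishing}
Let $N$ be a left module of order at least $r$. If the right module $G$ and the left module $F$ have degree at most $d$, then
\[\Tor_i(G,N)=0=\Ext^i(N,F)\quad\text{for } i<r-d.\]
\end{Prop}
\begin{proof}
We argue by induction on $r\geq 0$, for all $d\geq -1$ at once. There is nothing to prove if $d=-1$ or $r=0$. Otherwise, Lemma~\ref{onto} gives an exact sequence
\[0\longrightarrow L\longrightarrow\bigoplus_{s}\ov P_s\otimes\Delta_sN\longrightarrow N\longrightarrow 0.\]
Each $\Delta_sN$ has order at least $r-1$. Hence so does the middle term, and so does its submodule $L$. By Lemma~\ref{shapiro}, there is an exact sequence
\[\bigoplus_s\Tor_i(\Delta_sG,\Delta_sN)\longrightarrow\Tor_i(G,N)\longrightarrow\Tor_{i-1}(G,L).\]
By induction, the left term vanishes for $i<(r-1)-(d-1)$ and the right term vanishes for $i-1<(r-1)-d$. Both conditions say that $i<r-d$. For $\Ext$ one uses the corresponding sequence with the arrows reversed and a product in place of the sum.
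\end{proof}

The same lemmas give Pirashvili's vanishing lemma~\cite{Pira}, which we need later. Here there are no parameters.

\begin{Lemma}[Pirashvili]\label{pira}
If $G$ is a right $\A$-module of degree at most $1$ and $N,N'$ are left $\A$-modules vanishing at $0$, then $\Tor^{\A}_*(G,N\otimes N')=0$.
\end{Lemma}
\begin{proof}
The kernel of $\theta$ again vanishes at $0$, so $N$ has a resolution by sums of modules $\ov P_s\otimes L$. We claim first that $\Tor_*(G,\ov P_t\otimes L'\otimes N)=0$ for all $t$ and $L'$. Indeed, $L'\otimes N$ also vanishes at $0$ and so has such a resolution. Tensor this resolution with $\ov P_t$ and use $\Tor_*(G,\ov P_t\otimes\ov P_s\otimes L)\cong\Tor_*(\Delta_s\Delta_tG,L)=0$.

Now let $U_\bullet\to N$ and $U'_\bullet\to N'$ be resolutions of this kind. If $N$ has flat values, then $N\otimes U'_\bullet$ resolves $N\otimes N'$, and the claim finishes the proof. In general, the claim shows that $N\otimes N'$ is a quotient of the $\Tor$-acyclic module $N\otimes U'_0$, and we argue as follows. Call a left $\A\times\A$-module \emph{bireduced} if it vanishes whenever one argument is $0$. For a bireduced $V$, apply Lemma~\ref{onto} in the second variable. This presents $V$ as a quotient, with bireduced kernel, of a sum of modules whose diagonals have the form $\ov P_t\otimes L''$ with $L''(0)=0$. These diagonals are acyclic by the claim. Induction on $i$ now shows that $\Tor_i(G,-)$ kills the diagonal of every bireduced module, and in particular that of $N\boxtimes N'$.
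\end{proof}

We can now prove the stability theorem.

\begin{Thm}\label{stability}
Let $R$ be a ring, $\C=\PP(R)$ and $D$ a bifunctor on $\C$ of total degree at most $d$. Then
\[H_i(\C,\C_n;D)=0=H^i(\C,\C_n;D)\quad\text{for } i<2n+2-d.\]
Consequently,
\[H_i(M_n(R);D(R^n,R^n))\longrightarrow H_i(\C;D)\]
is bijective for $i\leq 2n-d$ and surjective for $i=2n-d+1$. Restriction in cohomology is bijective for $i\leq 2n-d$ and injective for $i=2n-d+1$.
\end{Thm}
\begin{proof}
Take $\A=\C^e$, which is additive, and $\mathscr S=\{(R,0),(0,R)\}$. By Proposition~\ref{bar}, the bifunctor $H_t(Q_n)$ vanishes at $(R^a,R^b)$ unless $a,b\geq n+1$. It therefore has order at least $2n+2$. As $Q_n$ is a non-negative complex of projectives, there are first quadrant spectral sequences
\begin{align*}
\Tor_j^{\C^e}(D,H_t(Q_n))&\Longrightarrow H_{j+t}(\C,\C_n;D),\\
\Ext^j_{\C^e}(H_t(Q_n),D)&\Longrightarrow H^{j+t}(\C,\C_n;D).
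\end{align*}
The terms on the left vanish for $j<2n+2-d$ by Proposition~\ref{vanishing}. The remaining assertions follow from the long exact sequence of the pair.
\end{proof}

\begin{Cor}\label{thh}
For every ring $R$ and bimodule $B$, the natural map
\[H_i(M_n(R);M_n(B))\longrightarrow\THH_i(R,B)\]
is bijective for $i\leq 2n-2$ and surjective for $i=2n-1$. Likewise, $H^i(M_n(R);M_n(B))$ is the Mac Lane cohomology of $R$ with coefficients in $B$ for $i\leq 2n-2$.
\end{Cor}

When only one variable is polynomial, the argument applies to any pointed theory.

\begin{Thm}\label{onevariable}
Let $\C$ be a pointed theory and $D$ a bifunctor of degree at most $d$ in its contravariant variable. Then $H_i(\C,\C_n;D)=0$ for $i<n+1-d$. If $\C=\PP(R)$, then either variable may be used, and the same holds in cohomology.
\end{Thm}
\begin{proof}
Take $\A=\C$, $\mathscr S=\{x\}$ and $\E=\C^{op}$. Then $H_t(Q_n)$ has order at least $n+1$ and $D$, viewed as a right module, has degree at most $d$. Conclude with the first spectral sequence above. If $\C=\PP(R)$, then $\C^{op}$ is also a pointed theory. Either factor of $\C^e$ can then serve as $\A$, in either spectral sequence.
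\end{proof}

\section{The first unstable group}
In this section $R$ is a non-zero commutative ring, $\C=\PP(R)$, $n\geq 1$ and $m=n+1$. We study $H_{2m-d}(\C,\C_n;D)$, the first relative group that Theorem~\ref{stability} allows to be non-zero. The vanishing one degree lower has the following consequence.

\begin{Lemma}\label{rightexact}
Let $D$ have total degree at most $d$, and let $D'$ be a quotient of a direct sum of copies of $D$. If $H_{2m-d}(\C,\C_n;D')\neq 0$, then $H_{2m-d}(\C,\C_n;D)\neq 0$.
\end{Lemma}
\begin{proof}
The kernel of the quotient map has total degree at most $d$, so its relative homology vanishes in degree $2m-d-1$. Hence the map on $H_{2m-d}$ is onto. Finally, homology commutes with direct sums.
\end{proof}

\subsection{Reduction to the group of units}
Let $K$ be a quotient field of $R$, that is, $K=R/\mathfrak m$ with $\mathfrak m$ maximal, and take $k=K$. Functors on finite dimensional $K$-vector spaces are viewed as left $\C$-modules through $X\mapsto X\otimes_RK$. A left module $F$ gives rise to two right modules: its pointwise dual $F^*$, and the module $F^t$ on which a matrix $g$ acts by $F(g^T)$. If $N$ has finite dimensional values, then
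\begin{equation}\label{dual}
\Ext^i_{\C}(F,N)\cong\Tor_i^{\C}(N^*,F)^*.
\end{equation}
We shall apply Proposition~\ref{vanishing} and Lemma~\ref{pira} to such $\Tor$-groups by taking $\A=\C^{op}$.

\begin{Lemma}\label{units}
Let $W$ be a functor from finite dimensional $K$-vector spaces to themselves with $W(K^n)=0$. Suppose that $S=W(K^m)$ is a simple $GL_m(K)$-module with a non-zero bilinear form $\beta$ such that $\beta(g^Tu,v)=\beta(u,gv)$ for $g\in GL_m(K)$. Let $F,F'$ be left $\C$-modules of degrees at most $a,b$, respectively, where $0\leq a,b\leq m$. If
\[\Ext_{\C}^{m-a}(F,W)\neq 0\quad\text{and}\quad\Ext_{\C}^{m-b}(F',W)\neq 0,\]
then $H_{2m-a-b}(\C,\C_n;(F')^t\boxtimes F)\neq 0$.
\end{Lemma}
\begin{proof}
Put $\Omega_0=F$. We first construct exact sequences
\[0\longrightarrow\Omega_{j+1}\longrightarrow Y_j\longrightarrow\Omega_j\longrightarrow 0,\qquad 0\leq j<m-a,\]
in which $Y_j$ is a direct sum of copies of $P_{R^n}$. Suppose that $\Omega_j$ has been constructed and $j<m-a$. Let $U$ be its quotient by the submodule generated by $\Omega_j(R^n)$. Then $U^*$ has order at least $m$, and $\Tor_*(U^*,Y_l)$ vanishes in all degrees, including zero, for $l<j$. Dimension shifting and Proposition~\ref{vanishing} yield
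\[U^*\otimes_{\C}\Omega_j\cong\Tor_j^{\C}(U^*,F)=0.\]
The dual of the left side is $\Hom(\Omega_j,U^{**})$, which contains a map with image $U$. So $U=0$ and the construction continues.

Set $\Omega=\Omega_{m-a}$. Dimension shifting gives $\Hom(\Omega,N)\cong\Ext^{m-a}_{\C}(F,N)$ whenever $N(R^n)=0$. In particular, there is a non-zero map $\varphi\colon\Omega\to W$. Its image $N$ satisfies $\Ext^{m-a}_{\C}(F,N)\neq 0$, and so it cannot have order at least $m+1$, by \eqref{dual} and Proposition~\ref{vanishing}. Thus $N(R^m)\neq 0$. Since $M_m(R)\to M_m(K)$ is onto and $S$ is simple, $N(R^m)=S$. Hence $\varphi$ restricts to an epimorphism over $\C_m$. Construct $\Omega'\to W$ from $F'$ in the same way.

By Proposition~\ref{bar}(3), we may shift dimensions in each variable to obtain
\[H_{2m-a-b}(\C_m,\C_n;(F')^t\boxtimes F)\cong H_0(\C_m,\C_n;(\Omega')^t\boxtimes\Omega).\]
The right side maps onto $H_0(\C_m,\C_n;W^t\boxtimes W)$. This last group is the quotient of $S\otimes S$ by the relations $g^Tu\otimes v=u\otimes gv$ for $g\in M_m(K)$. Singular matrices factor through $K^n$ and so act on $S$ as zero. Therefore $\beta$ induces a non-zero functional on the quotient. Finally, $H_{2m-a-b+1}(\C,\C_m;(F')^t\boxtimes F)=0$ by Theorem~\ref{stability}. The sequence of the triple then embeds our non-zero group in $H_{2m-a-b}(\C,\C_n;(F')^t\boxtimes F)$.
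\end{proof}

\subsection{Positive characteristic}
Assume that $K$ has characteristic $p>0$. Write $\Lambda^j$ and $S^j$ for the exterior and symmetric powers. Let $\ov S{}^j$ be the $j$th component of the symmetric algebra modulo the ideal generated by $p$th powers of vectors. The Koszul differential descends to maps
\[\Lambda^i\otimes\ov S{}^j\longrightarrow\Lambda^{i-1}\otimes\ov S{}^{j+1},\]
which preserve the \emph{weight} $i+j$. The resulting complex takes direct sums of vector spaces to tensor products. On a line with basis $y$, its homology has basis $1\otimes 1$ and $y\otimes y^{p-1}$. By the K\"unneth formula, its homology in exterior degree $i$ is always concentrated in weight $pi$. Consequently, if $m\leq w\leq pm$, there is an exact sequence
\begin{equation}\label{koszul}
0\to\Lambda^w\to\Lambda^{w-1}\otimes\ov S{}^1\to\cdots\to\Lambda^m\otimes\ov S{}^{w-m}\to W_w\to 0,
\end{equation}
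where $W_w$ is defined as the cokernel.

The functor $W_w$ satisfies the hypotheses of Lemma~\ref{units}. Indeed, $W_w(K^n)=0$ and $W_w(K^m)=\det\otimes\ov S{}^{w-m}(K^m)$. For $0\leq j\leq(p-1)m$, the truncated power $\ov S{}^j$ of the natural module is a simple module for the algebraic group $SL_m$ with $p$-restricted highest weight~\cite{ZS}. It is therefore absolutely simple for $SL_m(\FF_p)$~\cite{RSteinberg}, and so simple for $GL_m(K)$. To obtain $\beta$, start with the standard inner product on $K^m$ and put
\[\beta(u_1\cdots u_j,v_1\cdots v_j)=\sum_{\sigma\in \mathfrak S_j}\prod_{l=1}^j\langle u_l,v_{\sigma(l)}\rangle\]
on $S^j(K^m)$. This form has the required invariance. Distinct monomials are orthogonal and $\beta(y^\alpha,y^\alpha)=\prod_l\alpha_l!$, so it descends to a non-zero form on $\ov S{}^j(K^m)$. Twisting by $\det$ does no harm since $\det g^T=\det g$.

For a power $q$ of $p$, including $q=1$, let $T_q$ be the additive left $\C$-module with $T_q(R^j)=K^j$ on which a matrix acts through the $q$th powers of the images of its entries in $K$.

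\begin{Lemma}\label{classes}
Let $q_1,\ldots,q_a$ be powers of $p$ with sum $w$. Suppose that $m\leq w\leq pm$ and that $w-m<q_l$ for all $l$. Then $a\leq m$ and
\[\Ext_{\C}^{m-a}(T_{q_1}\otimes\cdots\otimes T_{q_a},W_w)\neq 0.\]
\end{Lemma}
\begin{proof}
We have $m>w-q_1\geq a-1$. By Lemma~\ref{pira} and \eqref{dual}, $\Ext^*_{\C}(T_q,-)$ vanishes on the $q-1$ inner terms of the exact Koszul complex
\[0\to\Lambda^q\to\Lambda^{q-1}\otimes S^1\to\cdots\to\Lambda^1\otimes S^{q-1}\to S^q\to 0.\]
Thus $\Ext^{q-1}_{\C}(T_q,\Lambda^q)\cong\Hom(T_q,S^q)$. This is non-zero, as one sees by sending each basis vector to its $q$th power.

Put $\mathbf T=T_{q_1}\boxtimes\cdots\boxtimes T_{q_a}$. The direct sum $\sigma\colon\C^a\to\C$ is adjoint on both sides to the diagonal, and precomposition is exact. Hence
\[\Ext^*_{\C}(T_{q_1}\otimes\cdots\otimes T_{q_a},W_w)\cong\Ext^*_{\C^a}(\mathbf T,W_w\circ\sigma).\]
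After composition with $\sigma$, the sequence \eqref{koszul} splits according to the weight in each of the $a$ variables. Take the summand of weight $(q_1,\ldots,q_a)$. It begins with $\Lambda^{q_1}\boxtimes\cdots\boxtimes\Lambda^{q_a}$ and ends with a direct summand $W'$ of $W_w\circ\sigma$. Each of its $w-m$ inner terms is a sum of modules
\[(\Lambda^{q_1-j_1}\otimes\ov S{}^{j_1})\boxtimes\cdots\boxtimes(\Lambda^{q_a-j_a}\otimes\ov S{}^{j_a}),\qquad 1\leq j_1+\cdots+j_a\leq w-m.\]
In such a module, $0<j_l<q_l$ for some $l$. So $\Ext^*_{\C^a}(\mathbf T,-)$ vanishes on it by Lemma~\ref{pira}, duality and the K\"unneth formula for $\Tor$. Therefore,
\[\Ext^{m-a}_{\C^a}(\mathbf T,W')\cong\Ext^{w-a}_{\C^a}(\mathbf T,\Lambda^{q_1}\boxtimes\cdots\boxtimes\Lambda^{q_a}).\]
As $w-a=\sum_l(q_l-1)$, the right side is non-zero by the first paragraph, duality and the K\"unneth formula.
\end{proof}

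We can now show that Theorem~\ref{stability} is optimal for all values of the parameters.

\begin{Thm}\label{sharpall}
Let $R$ be a commutative ring with $\FF_2$ as a quotient, for instance $R=\ZZ$. Let $n\geq 1$ and $2\leq d\leq 2n+2$, and put $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. Then the bifunctor $D(X,Y)=\Hom_R(X^{\otimes b},Y^{\otimes a})$, where tensor powers are over $R$, has total degree $d$ and
\[H_{2n+2-d}(\C,\C_n;D)\neq 0.\]
\end{Thm}
\begin{proof}
Take $K=\FF_2$, so that all the $T_q$ are equal to $T=T_1$. Put $c_j=\lceil m/2^j\rceil$ and $h=\max(b,2)$. Since $c_0=m\geq h$ and the sequence $c_j$ decreases to $1$, there is a largest $j$ with $c_j\geq h$. Then
\[c_j\leq 2c_{j+1}\leq 2(h-1)\leq 2a<2^{a+1}-1,\]
so $c_j$ has at most $a$ ones in its binary expansion. By repeatedly halving a summand, we can write $c_j$ as a sum of $l$ powers of $2$ for any $l$ with $a\leq l\leq c_j$. This includes $l=a$ and $l=b$.

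Set $w=2^jc_j$. Then $0\leq w-m<2^j$, and $2^j<m$ because $c_j\geq 2$. Moreover, $w$ is a sum of $a$ powers of $2$, and also of $b$ powers of $2$, all at least $2^j$. Lemma~\ref{classes} gives
\begin{equation}\label{both}
\Ext^{m-a}_{\C}(T^{\otimes a},W_w)\neq 0,\qquad\Ext^{m-b}_{\C}(T^{\otimes b},W_w)\neq 0.
\end{equation}
By Lemma~\ref{units}, the bifunctor $(T^{\otimes b})^t\boxtimes T^{\otimes a}\cong D\otimes_R\FF_2$ has non-zero relative homology in degree $2m-d$. Lemma~\ref{rightexact} completes the proof.
\end{proof}

\begin{Rmk}
Theorem~\ref{onevariable} is optimal as well. Let $1\leq a\leq m$ and apply \eqref{both} with $d=2a$. The bifunctor $W_w^*\boxtimes T^{\otimes a}$ has degree $a$ in one variable and vanishes on $\C_n$. By \eqref{torext} and \eqref{dual}, its homology over $\C$ is non-zero in degree $n+1-a$.
\end{Rmk}

\subsection{Characteristic zero}
Frobenius twists are not available in characteristic zero. We replace them with an Eisenbud operator~\cite{Eisenbud}, whose nilpotence we bound by the ghost argument of~\cite{Christensen}. The filtration to which that argument is applied is the ideal chain of the regular monoid $M_n(K)$. Its layers are induced from the maximal subgroups by exact functors, as in the finite case~\cite[Section~3]{MS}.

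\begin{Prop}\label{charzero}
Suppose that $R$ is a $\QQ$-algebra, and let $T(X)=X\otimes_RK$. Then $H_{2n}(\C,\C_n;T^*\boxtimes T)\neq 0$.
\end{Prop}
\begin{proof}
Let $R'$ be one of $\QQ$, $R$, $K$. Let $\M$ be the category of $K$-linear left modules over either $\PP(R')$ or $M_n(R')$, and write $T$ for the standard module in each case. Let $[2]$ denote the action of twice the identity matrix. Then $z=[2]-2$ is a natural endomorphism of each object of $\M$, and it kills $T$. Doubling generates a free action of $\ZZ$ on the non-zero matrices of a given size, and $z$ acts as $-1$ on the basis element given by the zero matrix. Hence $z$ is injective on projective modules.

Let $\ov\M$ be the subcategory of modules killed by $z$. Let $\rho\colon D^-(\M)\to D^-(\ov\M)$ be the left derived functor of $Y\mapsto Y/zY$; it is left adjoint to the functor induced by inclusion. Since $z$ is injective on projectives, the homology of $\rho Y$, for a module $Y$, is $Y/zY$ in degree $0$, the kernel of $z$ in degree $1$, and zero otherwise. It follows that $\rho Y=Y/zY$ for any right bounded complex $Y$ on whose terms $z$ is injective. It also follows that there is a truncation triangle
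\[T[1]\longrightarrow\rho T\xrightarrow{\ \varepsilon\ }T\xrightarrow{\ \chi\ }T[2]\]
in $D^-(\ov\M)$, where $\varepsilon$ is the counit. Writing $E^i=\Ext^i_{\M}(T,T)$ and $\ov E{}^i=\Ext^i_{\ov\M}(T,T)$, we obtain an exact sequence
\begin{equation}\label{gysin}
\cdots\to E^{i-1}\to\ov E{}^{i-2}\xrightarrow{\ \chi\ }\ov E{}^i\to E^i\to\ov E{}^{i-1}\to\cdots.
\end{equation}
Consider the restriction functors along $\QQ\to R\to K$ and those from $\PP(R')$ to $M_n(R')$. They are exact, commute with $z$ and send $T$ to $T$. They preserve resolutions on which $z$ is injective, so they commute with $\rho$. Hence they preserve $\chi$ and induce maps of the sequences \eqref{gysin}.

\begin{Claim}\label{nonzero}
Over $\PP(R)$, one has $\chi^n\neq 0$.
\end{Claim}
\begin{proof}
By restriction it suffices to prove this over $\PP(\QQ)$. There $E^i$ is dual to $\THH_i(\QQ,K)$, by \eqref{torext}, \eqref{pw} and \eqref{dual}. This group is zero for $i>0$, since $\THH$ of $\QQ$ is ordinary Hochschild homology. By \eqref{gysin}, multiplication by $\chi$ is injective on $\ov E{}^*$.
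\end{proof}

\begin{Claim}\label{zero}
Over $M_n(R)$, one has $\chi^n=0$.
\end{Claim}
\begin{proof}
By restriction it suffices to prove this over $M_n(K)$. Let $A$ be the monoid algebra of $M_n(K)$ over $K$, and let $I_j$ be the ideal spanned by the matrices of rank at most $j$. Choose a free resolution $V$ of $T$ over $\ov A=A/zA$. Since $z$ is bijective on $I_0$, we have a filtration
\[0=I_0V\subseteq I_1V\subseteq\cdots\subseteq I_nV=V.\]
We first show that each layer has the form $\rho Y$.

Fix $1\leq j\leq n$ and let $\Gamma=GL_j(K)$. Let $L$ and $L'$ be the sets of matrices of rank $j$ and of sizes $n\times j$ and $j\times n$, respectively. A square matrix of rank $j$ is a product of an element of $L$ and an element of $L'$, uniquely up to the action of $\Gamma$. So $I_j/I_{j-1}\cong KL\otimes_{K\Gamma}KL'$ as $A$-bimodules, where products of smaller rank are read as zero. Moreover, $KL$ is a free right $K\Gamma$-module. Multiplication by $z$ preserves the decomposition of the vector space $A$ by rank, so the $j$th layer of $\ov A$ is the reduction of $I_j/I_{j-1}$ modulo $z$. Therefore,
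\[I_jV/I_{j-1}V\cong KL\otimes_{K\Gamma}Z,\qquad Z=(KL'/zKL')\otimes_{\ov A}V.\]
Here $Z$ is a complex of $K\Gamma$-modules on which $[2]\in\Gamma$ acts as the scalar $2$.

As $\QQ$ is divisible and $2$ has infinite order in $K^\times$, there is a homomorphism $\nu\colon K^\times\to\QQ$ with $\nu(2)=1$. Let $g\in\Gamma$ act on $K[[t]]$ as multiplication by $\exp(t\,\nu(\det g))$. Using the diagonal action of $\Gamma$, form the complex of $A$-modules
\[Y=KL\otimes_{K\Gamma}(Z\otimes_KK[[t]]).\]
Then $z$ acts on $Y$ as multiplication by $2(\exp(jt)-1)$, which is $t$ times a unit. Because $KL$ is free over $K\Gamma$, this action is injective, and so $\rho Y=Y/tY\cong KL\otimes_{K\Gamma}Z$, as desired.

By adjunction, every morphism $\rho Y\to T[i]$ factors through $\varepsilon[i]$, and so is killed by composition with $\chi$. Let $u_j\colon I_jV\to T$ be the restriction of the augmentation. We show that $\chi^ju_j=0$ by induction, the case $j=0$ being trivial. If $\chi^{j-1}u_{j-1}=0$, then $\chi^{j-1}u_j$ factors through $I_jV/I_{j-1}V\cong\rho Y$ in the derived category. Hence $\chi^ju_j=0$. Since $u_n$ is an isomorphism in the derived category, $\chi^n=0$.
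\end{proof}

Suppose now that the proposition is false. Together with Theorem~\ref{stability}, this gives $H_i(\C,\C_n;T^*\boxtimes T)=0$ for all $i\leq 2n$. By duality, restriction from $\PP(R)$ to $M_n(R)$ is then bijective on $E^i$ for $i<2n$ and injective on $E^{2n}$. Induction on $i$ and the five lemma, applied to \eqref{gysin}, show that it is bijective on $\ov E{}^i$ for $i<2n$. The four lemma, applied to
\[E^{2n-1}\to\ov E{}^{2n-2}\to\ov E{}^{2n}\to E^{2n},\]
then shows that it is injective on $\ov E{}^{2n}$. This contradicts Claims~\ref{nonzero} and~\ref{zero}.
\end{proof}

Combining the two characteristics, we find that the range in Corollary~\ref{thh} is exact for each individual commutative ring.

\begin{Thm}\label{sharpthh}
Let $R$ be a non-zero commutative ring and $n\geq 1$. Then the least $i$ with $H_i(\C,\C_n;D_R)\neq 0$ is $2n$. In other words,
\[H_i(M_n(R);M_n(R))\longrightarrow\THH_i(R)\]
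is bijective for $i\leq 2n-2$ and surjective for $i=2n-1$, and either it is not injective for $i=2n-1$ or it is not surjective for $i=2n$.
\end{Thm}
\begin{proof}
By Theorem~\ref{stability} and Lemma~\ref{rightexact}, it suffices to find an $R$-module $B$, viewed as a symmetric bimodule, with $H_{2n}(\C,\C_n;D_B)\neq 0$.

Suppose that some $K=R/\mathfrak m$ has characteristic $p>0$. Let $q$ be the least power of $p$ with $q\geq m$, so that $q\leq pm$. Lemma~\ref{classes} gives $\Ext_{\C}^{m-1}(T_q,W_q)\neq 0$, and Lemma~\ref{units} then gives $H_{2n}(\C,\C_n;T_q^t\boxtimes T_q)\neq 0$. But $T_q^t\boxtimes T_q\cong D_B$, where $B$ is $K$ with $r\in R$ acting as multiplication by $r^q$.

If there is no such $\mathfrak m$, then every prime number is a unit in $R$, and so $R$ is a $\QQ$-algebra. Proposition~\ref{charzero} applies to any $K=R/\mathfrak m$, and $T^*\boxtimes T\cong D_K$.
\end{proof}

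\section{Examples}
The first two examples show that each of the alternatives in Theorem~\ref{sharpthh} occurs for every $n$. Thus neither bound in Corollary~\ref{thh} can be improved on its own.

\subsection{The integers and the rationals}
By a theorem of B\"okstedt (see also~\cite{FP}), $\THH_{2j-1}(\ZZ)=\ZZ/j$ and $\THH_{2j}(\ZZ)=0$ for $j\geq 1$. Hence, for $1\leq j<n$,
\[H_{2j-1}(M_n(\ZZ);M_n(\ZZ))\cong\ZZ/j,\qquad H_{2j}(M_n(\ZZ);M_n(\ZZ))=0.\]
Surjectivity in degree $2n$ is automatic, so $H_{2n-1}(M_n(\ZZ);M_n(\ZZ))$ maps onto $\ZZ/n$ with non-zero kernel. In the same way, $H_i(M_n(\QQ);M_n(\QQ))$ is zero for $0<i<2n-1$ and non-zero for $i=2n-1$.

\subsection{Finite fields}
Let $R=k=\FF_q$ and $\C=\PP(\FF_q)$. If $F$ and $F'$ are left modules of degrees at most $a$ and $b$, then Theorem~\ref{stability} and \eqref{torext} show that
\[\Ext^i_{\C}(F,F')\longrightarrow\Ext^i_{k[M_n(k)]}(F(k^n),F'(k^n))\]
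is bijective for $i\leq 2n-a-b$ and injective in the next degree. For the identity functor $T$, Franjou, Lannes and Schwartz~\cite{FLS} proved that $\Ext^i_{\C}(T,T)$ is one-dimensional for even $i$ and zero for odd $i$. The self-extensions of the natural module of $M_n(\FF_q)$ therefore follow this pattern through degree $2n-2$.

Suppose now that $q=p$ is a prime greater than $n$. Then the generator of $\Ext^{2n}_{\C}(T,T)$ comes from an extension of strict polynomial functors of degree $p$~\cite[Section~4]{FS}. Its restriction to $M_n(\FF_p)$ thus comes from a class of degree $2n$ over the Schur algebra $S(n,p)$. For $p>n$, the algebra $S(n,r)$ has global dimension $2(n-1)\lfloor r/p\rfloor$~\cite{Parker}, so this class is zero. Dually, $H_{2n}(M_n(\FF_p);M_n(\FF_p))\to\THH_{2n}(\FF_p)=\FF_p$ is the zero map.

\subsection{Endomorphism monoids of free groups}
Let $\C$ be the pointed theory of the free groups $F_n$, $n\geq 0$. The proof of Theorem~\ref{stability} does not apply, since $\C^{op}$ lacks coproducts. We treat the second variable instead with a resolution of the abelianization functor that goes back to~\cite{JP}. No claim of optimality is made in this case.

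\begin{Thm}
Let $D$ be a bifunctor of total degree at most $d$ on finitely generated free groups. Then $H_i(\End(F_n);D(F_n,F_n))\to H_i(\C;D)$ is bijective for $i\leq 2n-d$ and surjective for $i=2n-d+1$.
\end{Thm}
\begin{proof}
We may take $k=\ZZ$. Put $m=n+1$ and let $N$ be a bifunctor that vanishes unless both arguments have rank at least $m$. By the spectral sequence in the proof of Theorem~\ref{stability}, it suffices to show that $\Tor_i^{\C^e}(D,N)=0$ for $i<2m-d$.

Write $\mathfrak a(Y)=Y^{ab}$. Suppose first that $D=G\boxtimes\mathfrak a^{\otimes a}$, where $G$ has degree at most $d-a$. Free groups have no homology above degree one, so their bar complexes give an exact sequence
\[\cdots\to\ZZ[Y^3]\to\ZZ[Y^2]\to\ZZ[Y]\to\mathfrak a(Y)\to 0\]
of free abelian groups, natural in $Y$. Taking the $a$th tensor power, we get a resolution of $\mathfrak a^{\otimes a}$ whose $j$th term is a sum of copies of $P_{F_{a+j}}$. It splits pointwise, and so it stays exact after applying $G\boxtimes-$. Applying \eqref{yoneda} to a projective resolution of $G$ yields
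\[\Tor_l^{\C^e}(G\boxtimes P_{F_{a+j}},N)\cong\Tor_l^{\C}(G,N(F_{a+j},-)).\]
By Proposition~\ref{vanishing}, this is zero unless $a+j\geq m$ and $l\geq m-(d-a)$. These inequalities force $j+l\geq 2m-d$, which settles this case.

In general, we use induction on $i$ and, for fixed $i$, on the degree $a$ of $D$ in its covariant variable. The cases $i<0$ and $a=-1$ are trivial. The $a$th cross-effect of $D(X,-)$ is a direct summand of $D(X,Y_1\vee\cdots\vee Y_a)$, and it takes coproducts to direct sums in each $Y_l$. It is therefore isomorphic to $G(X)\otimes\mathfrak a(Y_1)\otimes\cdots\otimes\mathfrak a(Y_a)$, where $G(X)$ is its value at $Y_1=\cdots=Y_a=F_1$; see~\cite{HPV}. As $G$ is obtained from $D$ by applying $a$ difference functors and evaluating at the trivial group, it has degree at most $d-a$. The folding map $Y^{\vee a}\to Y$ induces a morphism
\[\psi\colon G\boxtimes\mathfrak a^{\otimes a}\longrightarrow D.\]
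At $Y=Y_1\vee\cdots\vee Y_a$, the image of $\psi$ contains the cross-effect above. So the cokernel of $\psi$ has degree less than $a$ in the covariant variable. The kernel and cokernel both have total degree at most $d$. For $i<2m-d$, the special case and the induction on $i$ show that $\Tor_i(-,N)$ kills the image of $\psi$. It kills the cokernel by the induction on $a$, and hence it kills $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APT} M.~Auslander, M.~I. Platzeck and G.~Todorov, Homological theory of idempotent ideals, \emph{Trans. Amer. Math. Soc.} 332 (1992), 667--692.

\bibitem{BP} S.~Betley and T.~Pirashvili, Twisted (co)homological stability for monoids of endomorphisms, \emph{Math. Ann.} 295 (1993), 709--720.

\bibitem{Christensen} J.~D. Christensen, Ideals in triangulated categories: phantoms, ghosts and skeleta, \emph{Adv. Math.} 136 (1998), 284--339.

\bibitem{Djament} A.~Djament, Autour des r\'esultats d'annulation cohomologique de Scorichenko, arXiv:0908.4492.

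\bibitem{DT} A.~Djament and A.~Touz\'e, Finitude homologique des foncteurs sur une cat\'egorie additive et applications, \emph{Trans. Amer. Math. Soc.} 376 (2023); arXiv:2111.09717.

\bibitem{EML} S.~Eilenberg and S.~Mac Lane, On the groups $H(\Pi,n)$, II, \emph{Ann. of Math.} 60 (1954), 49--139.

\bibitem{Eisenbud} D.~Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} 260 (1980), 35--64.

\bibitem{FLS} V.~Franjou, J.~Lannes and L.~Schwartz, Autour de la cohomologie de Mac Lane des corps finis, \emph{Invent. Math.} 115 (1994), 513--538.

\bibitem{FP} V.~Franjou and T.~Pirashvili, On the Mac Lane cohomology for the ring of integers, \emph{Topology} 37 (1998), 109--114.

\bibitem{FS} E.~M. Friedlander and A.~Suslin, Cohomology of finite group schemes over a field, \emph{Invent. Math.} 127 (1997), 209--270.

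\bibitem{HPV} M.~Hartl, T.~Pirashvili and C.~Vespa, Polynomial functors from algebras over a set-operad and nonlinear Mackey functors, \emph{Int. Math. Res. Not.} (2015), 1461--1554.

\bibitem{JP} M.~Jibladze and T.~Pirashvili, Cohomology of algebraic theories, \emph{J. Algebra} 137 (1991), 253--296.

\bibitem{Kuhn} N.~J. Kuhn, Generic representations of the finite general linear groups and the Steenrod algebra, II, \emph{$K$-Theory} 8 (1994), 395--428.

\bibitem{MS} S.~Margolis and B.~Steinberg, The quiver of an algebra associated to the Mantaci-Reutenauer descent algebra and the homology of regular semigroups, \emph{Algebr. Represent. Theory} 14 (2011), 131--159.

\bibitem{Mitchell} B.~Mitchell, Rings with several objects, \emph{Adv. Math.} 8 (1972), 1--161.

\bibitem{Parker} A.~E. Parker, On the good filtration dimension of Weyl modules for a linear algebraic group, \emph{J. Reine Angew. Math.} 562 (2003), 5--21.

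\bibitem{Pira} T.~Pirashvili, Higher additivizations, \emph{Trudy Tbiliss. Mat. Inst. Razmadze} 91 (1988), 44--54.

\bibitem{PW} T.~Pirashvili and F.~Waldhausen, Mac Lane homology and topological Hochschild homology, \emph{J. Pure Appl. Algebra} 82 (1992), 81--98.

\bibitem{RSteinberg} R.~Steinberg, Representations of algebraic groups, \emph{Nagoya Math. J.} 22 (1963), 33--56.

\bibitem{ZS} A.~E. Zalesskii and I.~D. Suprunenko, Reduced symmetric powers of natural realizations of the groups $SL_m(P)$ and $Sp_m(P)$ and their restrictions to subgroups, \emph{Siberian Math. J.} 31 (1990), 555--566.

\end{thebibliography}
\end{document}
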